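\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite,hyperref}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb C}
\newcommand{\Hs}{\mathcal H_s}
\newcommand{\SN}{\mathfrak S_N}
\newcommand{\wk}[1]{_{\langle #1\rangle}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{example}[thm]{Example}
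\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Solvability and stability of the higher-order inverse\\[0.2cm] spectral problem without restrictions on the spectra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study the recovery of an $n$-th order differential operator with complex distribution coefficients from $(n-1)$ spectra and the corresponding weight data. Local solvability and stability of this problem have been known for simple spectra that obey a separation condition, and for perturbations that preserve all the coefficients of the spectral asymptotics. We remove these restrictions. The stability estimate is two-sided and uniform on balls, and it holds in a scale of Sobolev spaces that includes more singular coefficients than before. We also find all the relations between the asymptotic coefficients and characterize the spectral data without assuming that a model operator exists. In the self-adjoint case, the characterization is explicit for every $n$.

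\vspace{0.5cm}

\section{Introduction} \label{sec:intr}

We consider the differential equation
\begin{equation} \label{eqv}
\ell(y) := y^{(n)} + p_{n-2}(x) y^{(n-2)} + \dots + p_1(x) y' + p_0(x) y = \la y, \quad x \in (0,1),
\end{equation}
of order $n \ge 2$, whose complex-valued coefficients form a vector
\begin{equation} \label{defH}
p = (p_k)_{k=0}^{n-2} \in \Hs := \prod_{k=0}^{n-2} H^{s+k-n+1}, \qquad s \in \mathbb N, \quad 2s \ge n-2.
\end{equation}
The scale \eqref{defH} is understood as follows:
\begin{itemize}
\item $H^j = W_2^j[0,1]$. For $j<0$, it consists of the derivatives of order $|j|$ of $L_2$-functions.
\item The value $s = n-2$ gives the class $p_k \in W_2^{k-1}[0,1]$ of \cite{B23}. Smaller values give more singular distributions, and $s \ge n-1$ gives regular coefficients.
\item Solutions of \eqref{eqv} lie in $H^{s+1}$, and $2s \ge n-2$ is the condition under which the products $p_k y^{(k)}$ are defined.
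\end{itemize}

For $k = \overline{1,n-1}$, let $\mathcal L_k$ be the problem for \eqref{eqv} with the boundary conditions
\begin{equation} \label{bc}
y^{[j]}(0) = 0, \quad j = \overline{0,k-1}, \qquad y^{[j]}(1) = 0, \quad j = \overline{0,n-k-1},
\end{equation}
where $y^{[j]}$ are the quasi-derivatives of Section~\ref{sec:prelim}. Our goal is to describe, on the whole of $\Hs$, the correspondence between $p$ and the spectral data of these problems.

\subsection{Historical background}

For $n=2$, the recovery of the potential from the eigenvalues and the weight numbers goes back to Gelfand and Levitan \cite{GL}. Distribution potentials were treated in \cite{HM,SS,Hr}. In particular, Savchuk and Shkalikov \cite{SS} proved two-sided uniform estimates in the Sobolev scale, using weighted $l_2$-spaces extended by finitely many asymptotic coefficients. The splitting of multiple eigenvalues of complex potentials was studied in \cite{B20,B25}.

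For $n>2$, Leibenzon \cite{Leib} introduced the inverse problem by the eigenvalues $\la_{l,k}$ and the weight numbers $\be_{l,k}$ of $\mathcal L_k$. These numbers determine $p$ under the following assumptions:

\smallskip
\textbf{(A-1)} The eigenvalues of each problem $\mathcal L_k$ are simple.

\textbf{(A-2)} The problems $\mathcal L_k$ and $\mathcal L_{k+1}$ have no common eigenvalues, $k = \overline{1,n-2}$.
\smallskip

\noindent Yurko \cite{Yur} showed that a Weyl matrix determines regular coefficients with no such assumptions, and developed the method of spectral mappings. Using the regularization of Mirzoev and Shkalikov \cite{MS}, Bondarenko transferred this method to distributions \cite{B22}. For $n=3$, she also treated common eigenvalues of $\mathcal L_1$ and $\mathcal L_2$ by means of an additional weight number \cite{B3}.

Our starting point is Theorem~1.3 of \cite{B23}. It states that, if $s=n-2$ and $\tilde p$ satisfies (A-1) and (A-2), then any numbers $\{\la_{l,k},\be_{l,k}\}$ for which
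\begin{equation} \label{oldOm}
\Omega^2 = \sum_{l=1}^\infty \Bigl( \sum_{k=1}^{n-1} \bigl( l^{-1}|\la_{l,k}-\tilde\la_{l,k}| + l^{-2}|\be_{l,k}-\tilde\be_{l,k}| \bigr)\Bigr)^2
\end{equation}
is small enough are the eigenvalues and the weight numbers of a unique $p$, and $\|p-\tilde p\| \le C\Omega$. Finiteness of $\Omega$ fixes all the coefficients of the spectral asymptotics. So this theorem reaches only a submanifold of $\Hs$, of codimension $(n-2)^2$ as we shall see.

Two later papers are the closest to ours. In \cite{B24}, global solvability is proved in the self-adjoint case for $s=n-2$. In \cite{B26}, uniform stability is proved for $s=n-1$. Both assume (A-1) and (A-2), and both require a model operator with the same asymptotic coefficients as the given data. They dispense with the model only for $n \le 4$. Removing (A-1) and (A-2), constructing the model, and treating stronger singularities are listed as open problems in \cite[Section~7]{B23}.

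\subsection{Main results}

We call a matrix \emph{unipotent} if it is lower triangular with unit diagonal. The Weyl--Yurko matrix $M(\la)$ of \eqref{eqv} (see Section~\ref{sec:sd}) is unipotent and meromorphic. We use its multiplicative principal parts.

\begin{df} \label{def:data}
By \emph{data} we mean a family $S=\{R_\mu\}_{\mu\in\C}$ of rational unipotent $(n\times n)$ matrix functions such that $R_\mu$ has no poles except $\mu$, $R_\mu(\infty)=I$, and $R_\mu=I$ for $\mu$ outside a set without finite limit points.
\begin{itemize}
\item A meromorphic matrix or row $\Psi$ is \emph{$S$-regular} if $\Psi R_\mu^{-1}$ is holomorphic at $\mu$ for every $\mu$.
\item The \emph{multiplicity of $\mu$ as an eigenvalue of index $k$} is the highest pole order among the $k\times k$ minors of the first $k$ columns of $R_\mu$. The corresponding \emph{weight number} is the residue of the $(k+1,k)$ entry of $R_\mu$.
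\item The \emph{spectral data} $S(p)$ are the unique data for which $M$ is regular.
\end{itemize}
\end{df}

The eigenvalues of index $k$ of $S(p)$ are those of $\mathcal L_k$. Let $E_{i,j}$ be the matrix units. Under (A-1) and (A-2), we have
\begin{equation} \label{simpleR}
R_\mu(\la) = I + \sum_{(l,k)\colon \la_{l,k}=\mu} \frac{\be_{l,k}}{\la-\la_{l,k}} E_{k+1,k},
\end{equation}
so the following problem contains the one of \cite{B23}.

\begin{prob}
Given $S(p)$, find $p\in\Hs$.
\end{prob}

Put $t_{l,k} = \pi(l+\theta_k)/\sin\frac{\pi k}{n}$, where the constants $\theta_k$ are such that the eigenvalues for $p=0$ are $\la^0_{l,k}=(-1)^{n-k}(t_{l,k}+o(1))^n$, $l\ge1$. In Section~\ref{sec:sd}, we define explicit polynomials $c_{m,k}(a)$ and $d_{m,k}(a)$, $m=\overline{1,s}$, of a vector $a\in\C^\nu$, and show that $a$ is a polynomial function of their values. Here
$$
\nu = s_1 n(n-1)+s_2^2 \quad\text{for}\quad s=s_1n+s_2,\quad 0\le s_2<n .
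$$

\begin{df} \label{def:adm}
Data $S$ are \emph{admissible} if, for each $k$, their eigenvalues of index $k$ can be numbered with multiplicities as $\{\la_{l,k}\}_{l\ge1}$ so that, for some $a\in\C^\nu$ and all large $l$,
\begin{equation} \label{asympt}
\begin{gathered}
\la_{l,k}=(-1)^{n-k}\rho_{l,k}^n, \qquad \rho_{l,k}=t_{l,k}+\sum_{m=1}^s \frac{c_{m,k}(a)}{t_{l,k}^m}+\frac{\vk_{l,k}}{l^s},\\
\be_{l,k}=-n\la_{l,k}\Bigl(1+\sum_{m=1}^s \frac{d_{m,k}(a)}{t_{l,k}^m}+\frac{\vk^\circ_{l,k}}{l^s}\Bigr), \qquad \{\vk_{l,k}\},\ \{\vk^\circ_{l,k}\}\in l_2 .
\end{gathered}
\end{equation}
\end{df}

We now introduce coordinates on the admissible data. Put $\eta=1/(8n)$. Each segment $[2j,2j+1]$ contains at most $n-1$ of the points $t_{l,k}$, so it contains a point $r_j$ at distance at least $4\eta$ from all of them. For large $N$, let $\SN$ be the set of admissible data such that $|\rho_{l,k}-t_{l,k}|<\eta$ whenever $t_{l,k}>r_N$, and all the other eigenvalues lie inside the circle $\Gamma=\{|\la|=r_N^n\}$. Any admissible data belong to $\SN$ for all large $N$.

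For $S\in\SN$, there is a unique rational unipotent matrix $R$ with $R(\infty)=I$ and with poles inside $\Gamma$ that is $S$-regular there. The data $S$ are determined by the triple $(a,R,\vk)$, where $\vk=\{\vk_{l,k},\vk^\circ_{l,k}\}_{t_{l,k}>r_N}$. Put
$$
\Omega_N(S,\tilde S)=|a-\tilde a|+\max_{\la\in\Gamma}|R(\la)-\tilde R(\la)|+\|\vk-\tilde\vk\|_{l_2}.
$$
This is the distance in the affine Banach space $\mathbb X_N$ of all triples $(a,R,\vk)$ in which $R$ is unipotent, bounded and holomorphic outside $\Gamma$, and $R(\infty)=I$. Our first result is the following theorem.

\begin{thm} \label{thm:loc}
Let $n$ and $s$ be as in \eqref{defH}. For every $K>0$ and every $N\ge N_0(K)$, there exist $\de>0$ and $C>0$ with the following properties.
\begin{enumerate}
\item If $\|p\|_{\Hs},\|\tilde p\|_{\Hs}\le K$, then $S(p),S(\tilde p)\in\SN$ and
\begin{equation} \label{est}
C^{-1}\,\Omega_N(S(p),S(\tilde p))\le\|p-\tilde p\|_{\Hs}\le C\,\Omega_N(S(p),S(\tilde p)).
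\end{equation}
\item If $\|\tilde p\|_{\Hs}\le K$, $S\in\SN$, and $\Omega_N(S,S(\tilde p))\le\de$, then $S=S(p)$ for a unique $p\in\Hs$, and \eqref{est} holds.
\item The triple $(a,R,\vk)$ is a holomorphic function of $p$. The map $S\mapsto p$ of part 2 extends holomorphically to the $\de$-neighborhood of $S(\tilde p)$ in $\mathbb X_N$.
\end{enumerate}
\end{thm}

Thus, eigenvalues may have any multiplicities, and they may split or merge. Since \eqref{est} is two-sided and part 2 covers a full neighborhood of $\tilde p$, the distance $\Omega_N$ is optimal up to equivalence. For $n\ge3$, the theorem of \cite{B23} is a special case (Corollary~\ref{cor:simple}).

To state the global result, let $z_1(\la),\dots,z_n(\la)$ be the roots of $z^n=\la$ in the order of nondecreasing real parts. A nonzero $S$-regular row $\psi=(\psi_1,\dots,\psi_n)$ is called a \emph{null row of $S$ at the point $x$} if
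\begin{equation} \label{null}
|\psi_k(\la)|\le C|\la|^{-k/n}e^{x\re z_k(\la)},\quad k=\overline{1,n},
\end{equation}
on the circles $|\la|=r_j^n$ for all large $j$. Null rows play the role of nontrivial solutions of the homogeneous Gelfand--Levitan equation.

\begin{thm} \label{thm:glob}
\begin{enumerate}
\item Data $S$ are the spectral data of some (unique) $p\in\Hs$ if and only if they are admissible and have no null rows at any $x\in(0,1)$.
\item The absence of null rows is generic. Namely, for any admissible $S$ and all large $N$, an arbitrarily small change of $R$ alone turns $S$ into spectral data.
\item Every $a\in\C^\nu$ occurs in the asymptotics \eqref{asympt} of some $p\in\Hs$.
\end{enumerate}
\end{thm}

We call $p$ \emph{self-adjoint} if the expression $\ii^n\ell$ is formally self-adjoint. In this case, the condition on null rows can be made explicit. Put $q=\lfloor n/2\rfloor$, $\la^\dagger=(-1)^n\bar\la$, and
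$$
\Pi=E_{1,1}+\dots+E_{q,q},\qquad \mathcal J=\sum_{i=1}^n(-1)^iE_{i,n+1-i},\qquad A^\dagger(\la)=\mathcal J^{-1}\bigl(A(\la^\dagger)^*\bigr)^{-1}\mathcal J .
$$

\begin{thm} \label{thm:sa}
Data $S$ are the spectral data of a self-adjoint $p\in\Hs$ if and only if they are admissible and satisfy the following conditions:

\smallskip
\textbf{(S-1)} $R_\mu=(R_{\mu^\dagger})^\dagger$ for all $\mu$.

\textbf{(S-2)} The eigenvalues $\mu$ of index $q$ are real if $n$ is even, and satisfy $(-1)^{q+1}\re\mu\ge0$ if $n$ is odd.

\textbf{(S-3)} If $\mu=\mu^\dagger$, then $R_\mu\Pi R_\mu^{-1}\mathcal J^{-1}$ has at most a simple pole at $\mu$, and its residue is Hermitian and nonnegative.
\end{thm}

Under (A-1) and (A-2), these conditions turn into those of \cite{B24}. Namely, $\la_{l,n-k}=\la_{l,k}^\dagger$ and $\be_{l,n-k}=\be_{l,k}^\dagger$ for a suitable numbering, $(-1)^{q+1}\be_{l,q}>0$ for even $n$, and $(-1)^{q+1}\re\la_{l,q}>0$ for odd $n$.

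The proofs rely on several known ideas. We use the method of spectral mappings \cite{Yur,B22} in the form of a Riemann--Hilbert problem, as in the scattering theory of \cite{BDT}. Gauge equivalence of first-order systems is taken from \cite{DS}. Finitely many eigenvalues are enclosed in one contour, as in \cite{B20,B25} for $n=2$. The contour integration in the proof of Theorem~\ref{thm:sa} extends that of \cite{B24}. The main new ingredient is an explicit model system which exists only for large $|\la|$ and realizes any given $a$.

Section~\ref{sec:prelim} contains the regularization and auxiliary estimates. The direct problem is studied in Section~\ref{sec:sd}. Sections~\ref{sec:main} and~\ref{sec:rec} are devoted to the main equation and to the reconstruction of $p$. Theorems~\ref{thm:loc} and~\ref{thm:glob} are proved in Section~\ref{sec:solve}, and Theorem~\ref{thm:sa} in Section~\ref{sec:sa}. Section~\ref{sec:concl} lists the remaining questions.

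\section{Preliminaries} \label{sec:prelim}

The following notation is used below:
\begin{itemize}
\item A prime and $\partial$ denote $d/dx$, except in $f_k'$ and $\chi'$, which are derivatives in $t$.
\item $e_1,\dots,e_n$ is the standard basis, and $\mathbf e_k=e_{n-k+1}\wedge\dots\wedge e_n$. For a matrix $A$ with the columns $A_j$, we put $A\wk{k}=A_1\wedge\dots\wedge A_k$.
\item $J=\sum_iE_{i,i+1}$ and $\Lambda=J+\la E_{n,1}$.
\item $\la=\rho^n$, $\om=e^{2\pi\ii/n}$, $B=\diag(\om^j)_{j=0}^{n-1}$, and $\Theta(\rho)=[(\om^j\rho)^i]_{i,j=0}^{n-1}$. Thus $\Theta^{-1}\Lambda\Theta=\rho B$ and $\Theta(\om\rho)=\Theta(\rho)\Sigma$, where $\Sigma$ is a cyclic permutation matrix.
\end{itemize}
We shall use two standard facts about maps between complex Banach spaces (see \cite{AN} and \cite[Appendix~A]{PT}). A locally bounded map is holomorphic if its compositions with a separating family of continuous linear functionals are holomorphic. A bounded holomorphic map on a ball is Lipschitz on every smaller concentric ball.

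\subsection{Regularization}

Let $\mathfrak F$ be the space of lower triangular matrices $F(x)$ with zero trace and with entries in $H^s$. For $F\in\mathfrak F$, put
$$
y^{[0]}=y,\qquad y^{[i]}=(y^{[i-1]})'-\sum_{j=1}^iF_{i,j}\,y^{[j-1]},\qquad \ell_F(y)=y^{[n]}.
$$
The equation $\ell_F(y)=\la y$ is understood as the system
\begin{equation} \label{sys}
Y'=(\Lambda+F(x))Y,\qquad Y=(y^{[0]},\dots,y^{[n-1]})^T .
\end{equation}
We write $F\sim\tilde F$ if $g'=(J+F)g-g(J+\tilde F)$ for a unipotent $g(x)$ with entries in $H^{s+1}$. Such $g$ commutes with $E_{n,1}$. Hence $Y=g\tilde Y$ maps solutions to solutions, and it preserves $y$ and the conditions \eqref{bc}.

\begin{lem} \label{lem:reg}
The map $F\mapsto\ell_F$ is a continuous polynomial map from $\mathfrak F$ to $\Hs$, and it has a continuous polynomial right inverse. Moreover, $\ell_F=\ell_{\tilde F}$ if and only if $F\sim\tilde F$.
\end{lem}

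\begin{proof}
Let $\mathcal O_r$ be the space of expressions $\sum_{k=0}^ru_k\partial^k$ with $u_k\in H^{s-r+k}$, and $\mathcal O_{-1}=0$. Then $\Hs$ is the subspace of $\mathcal O_{n-1}$ given by $u_{n-1}=0$.

For $0\le i\le j$ and $i+j\le2s$, multiplication is continuous from $H^{s-i}\times H^{s-j}$ to $H^{s-i-j}$. Indeed, if $i<s$, then the elements of $H^{s-i}$ are multipliers of $H^{s-j}$. If $i=j=s$, we use $L_1\subset H^{-1}$. By the Leibniz rule, $\mathcal O_r\mathcal O_{r'}\subset\mathcal O_{r+r'}$ for $r+r'\le2s$. Composition with $\partial$ on either side maps $\mathcal O_r$ to $\mathcal O_{r+1}$.

The definition of the quasi-derivatives gives
\begin{equation} \label{chain}
\ell_F=\partial^n+\sum(-1)^m\,\partial^{n-i_m}F_{i_m,j_m}\partial^{j_m-i_{m-1}-1}\cdots\partial^{j_2-i_1-1}F_{i_1,j_1}\partial^{j_1-1},
\end{equation}
where the sum is over $m\ge1$ and $j_1\le i_1<j_2\le\dots<j_m\le i_m$. The order of a term is $n-\sum_t(i_t-j_t+1)$, which is at most $n-2\le2s$ if $m\ge2$. Let $F_{(d)}$ be the $d$-th subdiagonal of $F$. Grouping the terms by their order, we get
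$$
\ell_F=\partial^n+\sum_{d=0}^{n-1}\bigl(N_d(F)-A_{n-1-d}F_{(d)}\bigr),\qquad A_r(v_0,\dots,v_r):=\sum_{j=0}^r\partial^{r-j}v_j\partial^j .
$$
Here $N_0=0$, and $N_d(F)\in\mathcal O_{n-1-d}$ is a polynomial in $F_{(0)},\dots,F_{(d-1)}$. The coefficient of $\partial^{n-1}$ is $-\operatorname{tr}F=0$. This proves the first claim.

The coefficient of $\partial^k$ in $A_rv$ equals
\begin{equation} \label{Ar}
\partial^{r-k}\sum_{j\le k}\binom{r-j}{k-j}v_j .
\end{equation}
The system of these sums is triangular with unit diagonal, so $A_r\colon(H^s)^{r+1}\to\mathcal O_r$ has a bounded right inverse. Given $\ell$, we solve $A_{n-1}F_{(0)}=\partial^n-\ell$, which forces $\operatorname{tr}F=0$. Then we solve $A_{n-1-d}F_{(d)}=N_d(F)$ for $d=1,2,\dots$. This gives the right inverse.

For smooth $F$ and $y$, the vector $Y$ is the unique one with $Y_1=y$ and $Y'-(J+F)Y\in\C e_n$, and this difference equals $\ell_F(y)e_n$. Hence $F\sim\tilde F$ implies $\ell_F=\ell_{\tilde F}$ for smooth $\tilde F$ and $g$, and by continuity in general.

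Conversely, let $\ell_F=\ell_{\tilde F}$, and let the subdiagonals with numbers less than $d$ coincide. Put $v=F_{(d)}-\tilde F_{(d)}$ and $r=n-1-d$. Then $A_rv\in\mathcal O_{r-1}$, so \eqref{Ar} gives $v_j\in H^{s+1}$ and $\sum_jv_j=0$. Therefore $v=[\gamma,J]$ for a matrix $\gamma$ supported on the $(d+1)$-th subdiagonal, with entries in $H^{s+1}$. The transformation $g=I+\gamma$ adds $v$ to $\tilde F_{(d)}$ and does not change the preceding subdiagonals. Induction on $d$ completes the proof.
\end{proof}

For $p\in\Hs$, we understand \eqref{eqv} and \eqref{bc} by means of any $F\in\mathfrak F$ with $\ell_F=\ell$. By continuity, the solutions satisfy \eqref{eqv} in the sense of distributions.

\subsection{Discs and exponential sums}

Let $D_j$ be the closed disc with the diameter $[r_j+2\eta,r_{j+1}-2\eta]$, and let $D_j^+$ be its open $\eta$-neighborhood. Every large $t_{l,k}$ lies in some $D_j$ together with its $2\eta$-neighborhood. Each $D_j$ contains at most one $t_{l,k}$ for each $k$.

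For a fixed large $N$, the \emph{tail discs} are the images $D$ of $D_j$, $j\ge N$, under the rotations of the $\rho$-plane by multiples of $\pi/n$. We write $j=j(D)$ and call $D^+\setminus D$ the \emph{collar} of $D$. Let $\mathcal G_N$ be the set $\{|\rho|\ge r_N-\eta\}$ with the tail discs removed. It contains the collars and the circles $|\rho|=r_j$, $j\ge N$.

\begin{lem} \label{lem:PW}
If $b\ne0$, $\re b\le0$, and $\hat v(\rho)=\int_0^1e^{b\rho x}v(x)\,dx$, then $\sum_j\sup_{D_j^+}|\hat v|^2\le C\|v\|^2_{L_2}$.
\end{lem}

\begin{proof}
By subharmonicity, the sum is bounded by a multiple of the integral of $|\hat v|^2$ over the half-strip $\re\rho>0$, $|\operatorname{Im}\rho|<3$. On each horizontal half-line of this strip, $\|\hat v\|_{L_2}\le C\|v\|_{L_2}$. For $\re b=0$ this is the Plancherel theorem. For $\re b<0$ it is the boundedness of the Laplace transform in $L_2(0,\infty)$.
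\end{proof}

\section{Spectral data} \label{sec:sd}

\subsection{Weyl solutions and principal parts}

Let $\mathcal C(x,\la)$ be the matrix solution of \eqref{sys} with $\mathcal C(0,\la)=I$. It is entire in $\la$, and $\det\mathcal C=1$. The eigenvalues of $\mathcal L_k$ are the zeros of
$$
\Delta_k(\la)=\det[\mathcal C_{i,j}(1,\la)]_{i\le n-k,\;j>k}.
$$
Away from the eigenvalues, there is a unique matrix solution $\Phi(x,\la)$ such that
\begin{equation} \label{Weyl}
M(\la):=\Phi(0,\la)\ \text{ is unipotent},\qquad \Phi_{i,k}(1,\la)=0\ \text{ for } i+k\le n .
\end{equation}
Its columns are the Weyl solutions, and $M$ is the Weyl--Yurko matrix. By \eqref{Weyl}, $\Phi\wk{k}(1,\la)$ is a multiple of $\mathbf e_k$. Taking the exterior product with the last $n-k$ columns of $\mathcal C(1,\la)$ and using $\Phi=\mathcal CM$, we find
\begin{equation} \label{wedge}
\Phi\wk{k}(1,\la)=\pm\Delta_k(\la)^{-1}\mathbf e_k .
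\end{equation}
Hence the pole order of $M\wk{k}$ at any point equals the order of the zero of $\Delta_k$, in agreement with Definition~\ref{def:data}.

For a function $u$ holomorphic near the boundary of a Jordan domain $D$, or in a collar around it, let
$$
u_D^-(\la)=\frac1{2\pi\ii}\oint\frac{u(\mu)}{\la-\mu}\,d\mu
$$
be its part that is holomorphic outside $D$ and vanishes at infinity. Thus $u-u_D^-$ extends holomorphically to $D$.

\begin{lem} \label{lem:R}
Let $D_{(1)},\dots,D_{(m)}$ be Jordan domains with disjoint closures. Let $M_i$ be unipotent and meromorphic near the closure of $D_{(i)}$, with poles in $D_{(i)}$.
\begin{enumerate}
\item There is a unique rational unipotent $R$ with poles in these domains such that $R(\infty)=I$ and $RM_i^{-1}$ is holomorphic in $D_{(i)}$. It is a continuous polynomial function of the restrictions of $M_i$ to collars around $D_{(i)}$.
\item Suppose that the domains contain at most one eigenvalue $\mu_k$ of each index $k$, that these eigenvalues are simple, and that no two of the indices present are adjacent. Then $R=I+\sum_k\be_k(\la-\mu_k)^{-1}E_{k+1,k}$, where $\be_k\ne0$ are the weight numbers.
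\end{enumerate}
\end{lem}

\begin{proof}
The requirements on $R$ are equivalent to the equation $R=I-\sum_i\bigl(R(M_i^{-1}-I)\bigr)^-_{D_{(i)}}$. Since $M_i^{-1}-I$ is strictly lower triangular, it is solved by $n-1$ iterations. This proves part~1.

If there is no eigenvalue of index $j$, then $R\wk{j}$ has no poles, so it equals $e_1\wedge\dots\wedge e_j$. Hence $R$ is block diagonal with blocks of sizes $j$ and $n-j$. In part~2, all the blocks therefore have size at most two, and the formula follows.
\end{proof}

Lemma~\ref{lem:R} justifies the definitions of $S(p)$ and $R$ in Section~\ref{sec:intr}, as well as \eqref{simpleR}. If $F\sim\tilde F$, then $\Phi=g\tilde\Phi$ and $M=g(0)\tilde M$. So $S(p)$ does not depend on the choice of $F$.

\begin{remark}
For smooth $p$, the associated matrix of \cite{B23} is equivalent to ours. The functions $\Delta_k$ and $\frac{d}{d\la}M_{k+1,k}$ are invariant under equivalence, and they depend continuously on $p$ in both constructions. Hence, for $s=n-2$, our eigenvalues and weight numbers coincide with those of \cite{B23}.
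\end{remark}

\begin{example}
For $n=3$, the matrices $R$ with one eigenvalue $\mu_k$ of each index $k=1,2$ are
$$
R=\begin{bmatrix}1&0&0\\ \frac{\be_1}{\la-\mu_1}&1&0\\ \frac{\gamma}{\la-\mu_1}&\frac{\be_2}{\la-\mu_2}&1\end{bmatrix},\qquad \be_1\be_2=\gamma(\mu_1-\mu_2),\quad(\be_1,\gamma)\ne0,\quad(\be_2,\gamma)\ne0 .
$$
If $\mu_1=\mu_2$, then $\gamma$ is not determined by $\mu_k$ and $\be_k$ (cf.\ \cite{B3}). This is why we measure the distance by $R$.
\end{example}

\subsection{Asymptotic parameters}

For $m\ge1$, let $[m]\in\{1,\dots,n\}$ be congruent to $m$ modulo $n$. The vector $a\in\C^\nu$ has the components
$$
a_{0,i,m}\ \ (1\le i<[m]),\qquad a_{1,i,m}\ \ (0\le i<[m]<n),\qquad m=\overline{1,s}.
$$
For $\eps=0,1$, $i=\overline{0,n-1}$, and a set $Z$ of roots of $z^n=\la$, put
\begin{equation} \label{phi}
\phi_{\eps,i}(z)=z^i\Bigl(1+\sum_ma_{\eps,i,m}z^{-m}\Bigr),\qquad
\tau_\eps(Z)=\frac{\det[\phi_{\eps,i}(z)]_{0\le i<|Z|,\,z\in Z}}{\det[z^i]_{0\le i<|Z|,\,z\in Z}},\qquad\tau_\eps(\varnothing)=1 .
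\end{equation}
Fix $k$ and write $\la=(-1)^{n-k}t^n$. Consider the following two sets of $k$ consecutive roots:
$$
Z_-=\{-te^{\pi\ii(2j-k)/n}\colon 0\le j<k\},\qquad Z_+=\om Z_- .
$$
The root $z_\pm=-te^{\pm\pi\ii k/n}$ is the only element of $Z_\pm\setminus Z_\mp$. Denoting by $Z^c$ the set of the remaining roots, we define
\begin{equation} \label{fh}
f_k(t)=t+\frac1{2\ii\sin\frac{\pi k}n}\log\frac{\tau_0(Z_+)\tau_1(Z_+^c)}{\tau_0(Z_-)\tau_1(Z_-^c)},\qquad
h_k(t)=\frac{\tau_0(Z_+\cap Z_-)\,\tau_0(Z_+\cup Z_-)}{\tau_0(Z_+)\,\tau_0(Z_-)} .
\end{equation}
For large $t$, $f_k=t+O(t^{-1})$ and $h_k=1+O(t^{-1})$ are convergent series in powers of $t$. The polynomials in \eqref{asympt} are the coefficients of the expansions
\begin{equation} \label{cd}
f_k^{-1}(t)=t+\sum_{m\ge1}c_{m,k}(a)t^{-m},\qquad\frac{h_k}{f_k'}\bigl(f_k^{-1}(t)\bigr)=1+\sum_{m\ge1}d_{m,k}(a)t^{-m},
\end{equation}
where $f_k^{-1}$ is the inverse function. For instance, if $s=1$, then $\nu=1$, $c_{1,k}=a$, and $d_{1,k}=0$.

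\begin{lem} \label{lem:a}
The map $a\mapsto(c_{m,k}(a),d_{m,k}(a))_{m\le s,\,k<n}$ has a polynomial left inverse.
\end{lem}

\begin{proof}
Up to a polynomial in the components of $a$ with the last index less than $m$, the numbers $-c_{m,k}$ and $d_{m,k}$ are the coefficients of $t^{-m}$ in the linear parts of $f_k-t$ and $h_k-1$ with respect to $a$. So it suffices to show that these coefficients vanish for all $k$ only if all $a_{\eps,i,m}$ with this $m$ vanish.

The coefficient $\sigma_{i,m}(Z)$ of $a_{\eps,i,m}$ in the linear part of $\tau_\eps(Z)$ is homogeneous of degree $-m$, and it is zero for $|Z|\le i$. If $Z$ consists of $i+1$ consecutive roots, then $\sigma_{i,m}(Z)$ is a nonzero multiple of the Vandermonde determinant of $1,\om,\dots,\om^{i-1},\om^{i-m}$. These numbers are distinct for $i<[m]$, so $\sigma_{i,m}(Z)\ne0$.

Suppose that $i$ is the least index with $a_{0,i,m}\ne0$, and take $k=i$. Then the term of degree $-m$ in the linear part of $h_k$ is $a_{0,i,m}\sigma_{i,m}(Z_+\cup Z_-)\ne0$.

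Now suppose that all $a_{0,i,m}$ vanish and $i$ is the least index with $a_{1,i,m}\ne0$. Take $k=n-i-1$. Then the corresponding term of the logarithm in \eqref{fh} is $(\om^{-m}-1)a_{1,i,m}\sigma_{i,m}(Z_-^c)$. It is nonzero because $[m]<n$.
\end{proof}

Next, we define the \emph{model system}. For large $|\rho|$, put
$$
U^a(x,\rho)=\zeta(x,\la)\bigl[(1-x)\phi_{0,i}(\om^j\rho)+x\phi_{1,i}(\om^j\rho)\bigr]_{i,j=0}^{n-1},\qquad T^a=\Theta^{-1}U^a,
$$
where the scalar $\zeta=1+O(\la^{-1})$ is chosen so that $\det T^a=1$. Then $T^a=I+O(\rho^{-1})$ is smooth in $x$ and holomorphic at $\rho=\infty$. The matrix $Y^a=U^ae^{\rho Bx}$ satisfies
$$
(Y^a)'=\Theta(\rho B+Q^a)\Theta^{-1}Y^a,\qquad Q^a=\bigl((T^a)'+\rho[T^a,B]\bigr)(T^a)^{-1},
$$
and $Q^a$ is also holomorphic at $\rho=\infty$.

The change $\rho\to\om\rho$ permutes the columns of $Y^a$. Hence $\mathcal C^a=Y^a(x)Y^a(0)^{-1}$ is a holomorphic function of $\la$ for large $|\la|$, and $\det\mathcal C^a=1$. For such $\la$, we define $\Delta_k^a$, $\Phi^a$, $\la^a_{l,k}$, and $\be^a_{l,k}$ as above, and \eqref{wedge} remains valid. For $a=0$, the model system is \eqref{sys} with $F=0$.

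\subsection{Asymptotics}

Consider a fundamental matrix of the form $Y=U(x,\rho)e^{\rho Bx}$. We denote by $\tau^U_\eps$, $f_k^U$, $h_k^U$ the functions \eqref{phi} and \eqref{fh} in which the matrix $[\phi_{\eps,i}(\om^j\rho)]$ is replaced by $U(\eps,\rho)$. For the model system, $f_k^U=f_k$ and $h_k^U=h_k$, since $\zeta$ cancels. By a \emph{sector} we mean one of the $2n$ sectors between consecutive rays $\arg\rho\in\frac\pi n\mathbb Z$.

\begin{lem} \label{lem:Birk}
There is a continuous polynomial map $a\colon\mathfrak F\to\C^\nu$ with the following property. For large $|\rho|$ in the $2$-neighborhood of any sector, the system \eqref{sys} has a fundamental matrix $Ue^{\rho Bx}$, holomorphic in $\rho$, such that $\Theta^{-1}U=I+O(\rho^{-1})$ and, for $a=a(F)$,
\begin{equation} \label{fhU}
|f_k^U(t)-f_k(t)|+|h_k^U(t)-h_k(t)|\le j^{-s}\al_j,\quad t\in D_j^+,\qquad\|\al\|_{l_2}\le C .
\end{equation}
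The estimates are uniform in $x$ and on bounded subsets of $\mathfrak F$.
\end{lem}

\begin{proof}
We follow Birkhoff's method (see \cite{Nai}). We have $\Theta^{-1}F\Theta=Q=\sum_{d=0}^{n-1}Q_d(x)\rho^{-d}$, where $Q_d\in H^s$. The diagonal of $Q_0$ is zero, because $\operatorname{tr}F=0$. Define $T=\sum_{m=0}^sT_m(x)\rho^{-m}$ with $T_0=I$ by the relations
$$
[B,T_{m+1}]=T_m'-\sum_dQ_dT_{m-d}\quad(0\le m<s),\qquad
\diag\Bigl(T_m'-\sum_dQ_dT_{m-d}\Bigr)=0\quad(1\le m\le s),
$$
together with $\diag T_m(0)=0$ for $m\ge1$. The first relation determines the off-diagonal part of $T_{m+1}$, and the second one then determines its diagonal. By induction, $T_m\in H^{s+1-m}$ is a polynomial in $F$. By uniqueness, $T(x,\om\rho)=\Sigma^{-1}T(x,\rho)\Sigma$. Therefore
$$
\Theta T=[u_i(x,\om^j\rho)]_{i,j=0}^{n-1},\qquad u_i(x,z)=z^i\Bigl(1+\sum_{m=1}^su_{i,m}(x)z^{-m}\Bigr).
$$

The substitution $Y=\Theta T(I+\mathcal E)e^{\rho Bx}$ turns \eqref{sys} into
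$$
\mathcal E'=\rho[B,\mathcal E]+\rho^{-s}V(I+\mathcal E),
$$
where $V=V_0(x)+O(\rho^{-1})$ in $L_2$, and $V_0=\sum_dQ_dT_{s-d}-T_s'$ has zero diagonal. We solve the integral equations
$$
\mathcal E_{i,j}(x)=\rho^{-s}\int_{x_{i,j}}^xe^{(\om^i-\om^j)\rho(x-y)}\bigl(V(I+\mathcal E)\bigr)_{i,j}(y)\,dy .
$$
Here $x_{i,j}=0$ if $\re((\om^i-\om^j)\rho)\le0$ in the sector, and $x_{i,j}=1$ otherwise. The exponentials are bounded and $s\ge1$. So, for large $|\rho|$, there is a unique solution $\mathcal E=O(\rho^{-s})$. Replacing $V(I+\mathcal E)$ by $V_0$ in the integral gives an error $O(\rho^{-s-1})$. By Lemma~\ref{lem:PW}, the suprema of $|\rho^s\mathcal E(\eps,\rho)|$, $\eps=0,1$, over the discs $D^+$ on the boundary rays of the sector form a sequence that is bounded in $l_2$.

It remains to compare the functions \eqref{fh} built from $u_i(\eps,z)$ with those built from $\phi_{\eps,i}(z)$. Since $z^n=\la$ for all the roots, $f_k$ and $h_k$ are not changed by the following operations:
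\begin{itemize}
\item multiplying all the $2n$ series $u_i(\eps,z)$ by one series $1+O(z^{-1})$;
\item adding to $u_i(\eps,z)$ a multiple of $z^{-nj}u_{i'}(\eps,z)$, where $i'<i$ and $j\ge0$;
\item multiplying $u_i(1,z)$ by $1+cz^{-nj}$, where $j\ge1$.
\end{itemize}
By the first operation, we achieve $u_0(0,z)=1$. Then, for $m=1,\dots,s$ in turn, we use the other two operations to delete the term $z^{i-m}$ from $u_i(\eps,z)$. This is possible whenever the remainder of $i-m$ modulo $n$ is less than $i$ and, for $\eps=1$, also when it equals $i$. The surviving terms with $m\le s$ are exactly those of \eqref{phi}, and their coefficients define $a(F)$. The terms with $m>s$ contribute $O(t^{-s-1})$ to \eqref{fh}. This proves \eqref{fhU}.
\end{proof}

\begin{lem} \label{lem:asympt}
Consider either the system \eqref{sys} with $\|F\|\le K$ and $a=a(F)$, or the model system with $|a|\le K$. Let $N$ be large enough, depending on $K$.
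\begin{enumerate}
\item The zeros of $\Delta_k$ with $|\rho|\ge r_N-\eta$ are simple. They can be labeled by the indices $l$ with $t_{l,k}>r_N$ so that $|\rho_{l,k}-t_{l,k}|<\eta$ and \eqref{asympt} holds with $\|\vk\|_{l_2}\le C(K)$.
\item For $\rho\in\mathcal G_N$ and $x\in[0,1]$, we have $\Delta_k/\Delta_k^0=1+O(\rho^{-1})$ and
\begin{gather}
|\Delta_k(\la)|\asymp|\rho|^{-k(n-k)}e^{-\re(z_1+\dots+z_k)}, \label{estD}\\
|\Phi_{i,k}(x,\la)|\le C|\rho|^{i-k}e^{x\re z_k},\qquad|(\Phi^{-1})_{k,i}(x,\la)|\le C|\rho|^{k-i}e^{-x\re z_k}. \label{estPhi}
\end{gather}
\end{enumerate}
The constants depend only on $K$.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the matrix formed by the first $k$ rows of $Y(0)$ and the first $n-k$ rows of $Y(1)$, where $Y=Ue^{\rho Bx}$. Then $\det\mathcal B=\Delta_k\det Y(0)$, and the Laplace expansion gives
$$
\Delta_k\,\frac{\det U(0,\rho)}{\det\Theta}=\sum_{|Z|=k}w_Z,\qquad
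w_Z=\frac{\tau^U_0(Z)\,\tau^U_1(Z^c)\exp\bigl(-\sum_{z\in Z}z\bigr)}{\prod_{z\in Z,\,z'\in Z^c}(z'-z)} .
$$
The region $|\arg t|\le\pi/n$ covers the $\la$-plane. In this region, the $k$ roots with the least real parts form $Z_+$ or $Z_-$. All the other terms $w_Z$ are smaller than $\max|w_{Z_\pm}|$ by a factor $O(e^{-c|t|})$. Since $Z_+=\om Z_-$ and $z_--z_+=2\ii t\sin\frac{\pi k}n$, we get
$$
w_{Z_+}=-e^{\ii\chi}w_{Z_-},\qquad\chi(t)=2\sin\tfrac{\pi k}n\,f_k^U(t)-2\pi\Bigl(\tfrac{k(n-k)}n-\tfrac12\Bigr).
$$
For $F=0$, this shows that $\theta_k\equiv\frac{k(n-k)}n-\frac12\pmod1$.

In $\mathcal G_N$, we have $|1-e^{\ii\chi}|\ge c\max(1,|e^{\ii\chi}|)$. This yields \eqref{estD} and the estimate for $\Delta_k/\Delta_k^0$. By Rouch\'e's theorem, each tail disc contains as many zeros of $\Delta_k$ as of $\Delta_k^0$. The zero near $t_{l,k}$ satisfies $f_k^U(\rho_{l,k})=t_{l,k}+O(e^{-cl})$. Together with \eqref{fhU} and \eqref{cd}, this gives the formula for $\rho_{l,k}$.

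We have $\Phi_k=Yb$ with $\mathcal Bb=e_k$. By Cramer's rule, $M_{k+1,k}=\sum m_Zw_Z/\sum w_Z$. Here $m_Z=O(t)$ is the ratio of the minors of $U(0,\rho)$ with the columns $Z$ and the rows $\{1,\dots,k-1,k+1\}$ and $\{1,\dots,k\}$, respectively. Sylvester's determinant identity gives
$$
m_{Z_+}-m_{Z_-}=(z_+-z_-)h_k^U=-2\ii t\sin\tfrac{\pi k}n\,h_k^U .
$$
Up to exponentially small terms, the residue of $M_{k+1,k}$ in the variable $t$ equals $(m_{Z_+}-m_{Z_-})/(\ii\chi')$. Hence
$$
\be_{l,k}=-n\la_{l,k}\Bigl(\frac{h_k^U}{df_k^U/dt}(\rho_{l,k})+O(e^{-cl})\Bigr).
$$
Now \eqref{fhU}, the Cauchy estimate for the derivative, and \eqref{cd} give the formula for $\be_{l,k}$.

Finally, let $b_j$ be the component of $b$ corresponding to the root $z_j$. Cramer's rule and \eqref{estD} give $|b_j|\le C|\rho|^{1-k}$ for $j\le k$, and $|b_j|\le C|\rho|^{1-k}e^{\re(z_k-z_j)}$ for $j>k$. This proves the first estimate in \eqref{estPhi}. The second one follows from $\det\Phi=1$ and $\sum_jz_j=0$.
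\end{proof}

\begin{cor} \label{cor:direct}
For $\|p\|_{\Hs}<K$ and large $N$, depending on $K$, we have $S(p)\in\SN$. The map $p\mapsto(a,R,\vk)\in\mathbb X_N$ is bounded and holomorphic on this ball, and the bound for $|a|+\|\vk\|$ does not depend on $N$.
\end{cor}

\begin{proof}
Choose $F$ by the right inverse of Lemma~\ref{lem:reg}. By Rouch\'e's theorem, $\Delta_k$ and $\Delta_k^0$ have equally many zeros inside $\Gamma$, so $S(p)\in\SN$. Simple zeros and the residues at them depend holomorphically on $F$. So does $R$, by Lemma~\ref{lem:R} applied to $M$. The bounds follow from Lemma~\ref{lem:asympt}.
\end{proof}

For arbitrary admissible data $S$, we introduce the entire functions
\begin{equation} \label{DS}
\Delta_k^S(\la)=\Delta_k^0(\la)\prod_{l\ge1}\frac{\la-\la_{l,k}}{\la-\la^0_{l,k}},\qquad\Delta_0^S=\Delta_n^S=1 .
\end{equation}
On the circle $|\rho|=r_j$, the $l$-th factor differs from $1$ by at most $Cl^{-1}(1+|r_j-t_{l,k}|)^{-1}$. Hence $\Delta_k^S/\Delta_k^0\to1$ on these circles.

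\begin{lem} \label{lem:ends}
Admissible data have no null rows at $x=0$ and at $x=1$.
\end{lem}

\begin{proof}
Let $\psi$ be $S$-regular and satisfy \eqref{null}. Near $\mu$, write $\psi=vR_\mu$ with a holomorphic row $v$.

Let $x=0$. If $\psi_j=0$ for all $j>k$, then $\psi_k=v_k$. So $\psi_k$ is entire, and it vanishes by \eqref{null}. Induction on $k=n,\dots,1$ gives $\psi=0$.

Let $x=1$, and let $\psi_j=0$ for all $j<k$. The contraction of $(R_\mu)\wk{k}$ with $v$ equals $\pm\psi_k(R_\mu)\wk{k-1}$. Comparing the pole orders, we see that $\psi_k\Delta_k^S/\Delta_{k-1}^S$ is entire. By \eqref{null} and \eqref{estD}, it is $O(|\rho|^{k-n-1})$ on the circles. So $\psi_k=0$, and induction gives $\psi=0$.
\end{proof}

\section{Main equation} \label{sec:main}

We construct the Weyl solutions in two steps. The first step inserts the eigenvalues outside $\Gamma$ into the model system, and it is always possible. The second step inserts $R$, and it leads to the main equation.

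Fix $K_1>0$ and a large $N$, depending on $K_1$. Let $(a,R,\vk)\in\mathbb X_N$ and $|a|+\|\vk\|<K_1$. The triple need not come from admissible data. Define $\la_{l,k}$ and $\be_{l,k}$ for $t_{l,k}>r_N$ by \eqref{asympt}. Then $|\rho_{l,k}-t_{l,k}|<\eta$ and $\be_{l,k}\ne0$. For a tail disc $D$, put
$$
R_D=I+\sum\frac{\be_{l,k}}{\la-\la_{l,k}}E_{k+1,k},
$$
where the sum is over the eigenvalues whose $n$-th roots lie in $D$. All the indices $k$ in this sum have the same parity. Define $R_D^a$ in the same way for the model system. By Lemma~\ref{lem:R}, $\Phi^a(R_D^a)^{-1}$ is holomorphic in $D$.

In the collar of $D$, put
\begin{equation} \label{defW}
W(x,\rho)=\Theta^{-1}\Phi^a\bigl(R_D^{-1}R_D^a-I\bigr)(\Phi^a)^{-1}\Theta .
\end{equation}
Note that $R_D^{-1}R_D^a-I=R_D^a-R_D$ and $\det(I+W)=1$.

The two sets of eigenvalues and weight numbers satisfy \eqref{asympt} with the same $a$. Hence the $(k+1,k)$ entry of $R_D^a-R_D$ is $O(j^{1-s}\al_j)$ in the collar, where $j=j(D)$ and $\|\al\|_{l_2}\le C(K_1)$. Moreover, $\re(z_{k+1}-z_k)$ is bounded there for every $k$ that occurs in $R_D$. So \eqref{estPhi} gives $W=O(j^{-s}\al_j)$.

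The matrix $\Phi^a$ equals $\Theta T^ae^{\rho Bx}$ times a matrix independent of $x$. Therefore $W=T^aW_0(T^a)^{-1}$, where $W_0=O(j^{-s}\al_j)$ and $W_0'=\rho[B,W_0]$. All the $x$-derivatives of $T^a-I$ are $O(\rho^{-1})$, so
\begin{equation} \label{estW}
|\partial^mW|\le Cj^{m-s}\al_j\quad(0\le m\le s),\qquad\partial^sW=\partial^sW_0+O(j^{-1}\al_j).
\end{equation}

\begin{lem} \label{lem:tail}
There is a unique bounded holomorphic matrix $P(x,\cdot)$ on the complement of the tail discs such that
\begin{equation} \label{tail}
P+\sum_D(PW)_D^-=I .
\end{equation}
In the supremum norm, $P$ is of class $C^s$ in $x$, and it is a bounded holomorphic function of $(a,\vk)$ with values in this class. Moreover, $P=I+O(\rho^{-1})$ and $\det P=1$. The matrix
$$
\Psi=\Theta P\Theta^{-1}\Phi^a
$$
is a meromorphic function of $\la$ for $|\rho|>r_N-\eta$, with poles only in the tail discs. It satisfies \eqref{estPhi}, $\det\Psi=1$, and $\Psi R_D^{-1}$ is holomorphic in every tail disc $D$.
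\end{lem}

\begin{proof}
For a function $u$ bounded and holomorphic in the collar of $D$, Cauchy's formula gives
\begin{equation} \label{cauchy}
|u_D^-(\rho)|\le\frac{C\sup|u|}{1+\dist(\rho,D)},\quad\rho\notin D;\qquad\text{moreover,}\quad\sum_D\frac1{(1+\dist(\rho,D))^2}\le C .
\end{equation}
Let $\|W\|$ be the $l_2$-norm of the sequence of the suprema of $|W|$ over the collars. By \eqref{cauchy}, the operator $P\mapsto\sum_D(PW)_D^-$ has norm at most $C\|W\|\le CN^{-s}$. This is less than $1/2$ for large $N$, so \eqref{tail} is solved by the Neumann series.

By \eqref{estW} and dominated convergence, $W$ is of class $C^s$ in $x$ in this norm. In this class, it is a bounded holomorphic function of $(a,\vk)$. Hence the same is true for $P$.

Since $1+|\rho|\le C(j(D)+\dist(\rho,D))$ and $s\ge1$, the estimates \eqref{estW} and \eqref{cauchy} give $P=I+O(\rho^{-1})$. By \eqref{tail}, $P(I+W)$ extends holomorphically to each $D$. Hence $\det P$ is entire and equals $1$.

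By uniqueness, $P(x,\om\rho)=\Sigma^{-1}P(x,\rho)\Sigma$, so $\Psi$ depends only on $\la$. The remaining claims follow from $(\Theta P\Theta^{-1})_{i,j}=O(\rho^{i-j})$ and from the identity
$$
\Psi R_D^{-1}=\Theta\,P(I+W)\,\Theta^{-1}\Phi^a(R_D^a)^{-1}.\qedhere
$$
\end{proof}

Let $H_-^2$ be the space of rows in $L_2(\Gamma)$ whose Fourier series contain only negative powers of $\la$. Let $u\mapsto u^-$ be the orthogonal projection onto it. Put
$$
G(x,\la)=\Psi(x,\la)R(\la)^{-1},\quad\la\in\Gamma,\qquad\mathcal T(x)u=(uG)^-,\quad u\in H_-^2 .
$$
The \emph{main equation} is
\begin{equation} \label{main}
\mathcal T(x)X=-G^-,\qquad x\in[0,1],
\end{equation}
for a matrix $X(x,\la)=X_1(x)\la^{-1}+\dots$ with rows in $H_-^2$. It means that $(I+X)G$ extends holomorphically inside $\Gamma$.

\begin{lem} \label{lem:fred}
If the triple comes from $S\in\SN$, then $\mathcal T(x)$ is a Fredholm operator of index zero. It is invertible if and only if $S$ has no null rows at $x$. Any null row satisfies \eqref{null} in the whole of $\mathcal G_N$.
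\end{lem}

\begin{proof}
The symbol $G$ is holomorphic near $\Gamma$, and $\det G=1$. By the Gohberg--Krein theorem, a Toeplitz operator with a continuous invertible matrix symbol is Fredholm, and its index is, up to sign, the winding number of the determinant (see \cite{CG}). This proves the first claim.

Let $\mathcal T(x)u=0$ and $u\ne0$. Then $\psi=u\Psi$ continues inside $\Gamma$ as $(uG)R$, so it is $S$-regular. Since $u=O(\la^{-1})$, the estimate \eqref{estPhi} gives \eqref{null} in $\mathcal G_N$.

Conversely, let $\psi$ be a null row. Then $u=\psi\Psi^{-1}$ is holomorphic on and outside $\Gamma$, and it tends to zero on the circles $|\rho|=r_j$. So $u\in H_-^2$. The row $uG=\psi R^{-1}$ is holomorphic inside $\Gamma$, so $\mathcal T(x)u=0$.
\end{proof}

\section{Reconstruction formulas} \label{sec:rec}

Let $\mathcal U\subset\mathbb X_N$ be the open set of triples such that $|a|+\|\vk\|<K_1$ and $\mathcal T(x)$ is invertible for all $x\in[0,1]$. On $\mathcal U$, we define
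\begin{equation} \label{rec}
F(x)=\frac1{2\pi\ii}\oint_\Gamma\Psi'\Psi^{-1}\frac{d\la}\la-J+[X_1(x),E_{n,1}] .
\end{equation}
The coefficients $p$ are then given by \eqref{chain}.

\begin{lem} \label{lem:smooth}
Formula \eqref{rec} defines a holomorphic map from $\mathcal U$ to $\mathfrak F$. This map is bounded on every bounded subset of $\mathcal U$ on which $\sup_x\|\mathcal T(x)^{-1}\|$ is bounded. Moreover, $\Psi'\Psi^{-1}=\Lambda+F-[X_1,E_{n,1}]+O(\la^{-1})$ as $\la\to\infty$.
\end{lem}

\begin{proof}
We have $\Psi'\Psi^{-1}=\Theta(\rho B+Q)\Theta^{-1}$, where
\begin{equation} \label{defQ}
Q=P'P^{-1}+\rho[P,B]P^{-1}+PQ^aP^{-1}.
\end{equation}
By Lemma~\ref{lem:tail}, $Q$ is bounded in $\mathcal G_N$. It extends holomorphically to the tail discs, because $\Psi R_D^{-1}$ is holomorphic there and has determinant $1$. Hence $Q$ is holomorphic for $|\rho|>r_N-\eta$, including $\rho=\infty$.

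The $(i,j)$ entry of $\Psi'\Psi^{-1}-\Lambda$ is therefore a single-valued function of $\la$ of order $O(\rho^{i-j})$. So this matrix is holomorphic at $\la=\infty$, and its value there is lower triangular with zero trace. This value equals the first two terms of \eqref{rec}. The commutator in \eqref{rec} is also lower triangular with zero trace. It remains to estimate $F$ in $H^s$.

Let $\rho\to\infty$ along the ray $\arg\rho=\pi/(2n)$. By \eqref{tail}, \eqref{estW}, and \eqref{cauchy}, we have $P'\to0$ and $\rho(P-I)\to-V$, where
$$
V(x)=\frac1{2\pi\ii}\sum_D\oint PW\,d\rho
$$
and the integrals are taken along the middle circles of the collars. The first two terms of \eqref{defQ} are holomorphic for $|\rho|<r_N+\eta$. Therefore
\begin{equation} \label{Qform}
Q(x,\rho)=Q^a(x,\infty)+[B,V(x)]+(PQ^aP^{-1})^-,
\end{equation}
where the last term is the principal part of the Laurent series near $|\rho|=r_N$. On this circle, the first and the last terms are bounded in $C^s[0,1]$.

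Let us show that $V\in H^s$. By \eqref{estW}, the series for $V$ can be differentiated $s-1$ times with uniform convergence. Furthermore, \eqref{estW} and Lemma~\ref{lem:tail} give
$$
\partial^s(PW)=\partial^sW_0+O(j^{-1}\al_j),
$$
and the remainders are summable. The diagonal of $\partial^sW_0$ is zero. For $i\ne i'$ and $\eps=0,1$, its $(i,i')$ entry equals
$$
(b\rho)^s\,(W_0)_{i,i'}(\eps,\rho)\,e^{b\rho(x-\eps)},\qquad b=\om^i-\om^{i'},
$$
and the factor in front of the exponential is $O(\al_j)$. On each of the $2n$ rays, we choose $\eps$ so that $\re(b\rho(x-\eps))\le0$. We multiply by a function $v\in L_2$, integrate in $x$, and apply Lemma~\ref{lem:PW}. The sum of the resulting contour integrals over any finite set of discs is at most $C\|v\|_{L_2}$ times the $l_2$-norm of the corresponding $\al_j$. Hence $\sum_D\oint\partial^sW_0\,d\rho$ converges in $L_2$, and $\|V\|_{H^s}\le C$.

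By \eqref{Qform}, the integral in \eqref{rec} is bounded in $H^s$. The symbol $G$ is of class $C^s$ in $x$, so $X_1\in C^s[0,1]$, with a bound in terms of $R$ and $\sup_x\|\mathcal T(x)^{-1}\|$. Finally, $F(x)$ is a holomorphic function of the triple for each fixed $x$. Together with the local boundedness, this proves the holomorphy.
\end{proof}

\begin{prop} \label{prop:rec}
If the triple of $S\in\SN$ belongs to $\mathcal U$, then $S$ are the spectral data of the system \eqref{sys} with the matrix \eqref{rec}.
\end{prop}

\begin{proof}
Put $\Phi=(I+X)\Psi$ outside $\Gamma$, and $\Phi=((I+X)G)R$ inside $\Gamma$. Since $G$ is holomorphic and invertible near $\Gamma$, these formulas define one meromorphic matrix, and it is $S$-regular.

The function $\det\Phi$ is entire and equals $\det(I+X)\to1$ for large $\la$. So $\det\Phi=1$, and $\Phi'\Phi^{-1}$ is entire. By Lemma~\ref{lem:smooth},
$$
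\Phi'\Phi^{-1}=X'(I+X)^{-1}+(I+X)\Psi'\Psi^{-1}(I+X)^{-1}=\Lambda+F+O(\la^{-1}).
$$
Hence $\Phi$ solves \eqref{sys}. It remains to check \eqref{Weyl}.

For large $|\la|$, write $\Phi=A\Phi^a$, where $A=(I+X)\Theta P\Theta^{-1}$. In $\mathcal G_N$, we have $A_{i,j}=\rho^{i-j}(\de_{i,j}+O(\rho^{-1}))$. Therefore
\begin{equation} \label{lim}
\mathbf a_k(x,\la):=A_{n-k+1}\wedge\dots\wedge A_n\to\mathbf e_k,\qquad\rho\to\infty,\quad\rho\in\mathcal G_N .
\end{equation}

The exterior product of the last $k$ columns of $\Phi(0,\la)$ is entire, because $\Phi$ is $S$-regular and all $R_\mu$ are unipotent. For large $|\la|$, it equals $\mathbf a_k(0,\la)$. By \eqref{lim}, it is identically $\mathbf e_k$. This holds for all $k$, so $\Phi(0,\la)$ is unipotent.

The function $\Delta_k^S\,\Phi\wk{k}(1,\la)$ is entire by the definition of the multiplicities. By \eqref{wedge} for the model system, it equals $\pm(\Delta_k^S/\Delta_k^a)\,\mathbf a_k(1,\la)$ for large $|\la|$. By \eqref{DS}, Lemma~\ref{lem:asympt}, and \eqref{lim}, it tends to $\pm\mathbf e_k$ on the circles $|\rho|=r_j$. So it is identically $\pm\mathbf e_k$. This gives $\Phi_{i,k}(1,\la)=0$ for $i\le n-k$.

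Thus $\Phi$ is the matrix of the Weyl solutions, and $M=\Phi(0,\cdot)$ is $S$-regular.
\end{proof}

\section{Solvability and stability} \label{sec:solve}

We begin with uniqueness, which is proved by the usual argument of \cite{Yur}.

\begin{lem} \label{lem:uniq}
If $S(p)=S(\tilde p)$, then $p=\tilde p$.
\end{lem}

\begin{proof}
Let $F$ and $\tilde F$ correspond to $p$ and $\tilde p$. The matrix $g=\Phi\tilde\Phi^{-1}$ is entire in $\la$, and $g_{i,j}=O(\rho^{i-j})$ by \eqref{estPhi}. So $g$ is lower triangular and does not depend on $\la$. Its entries lie in $H^{s+1}$, and $g'=(J+F)g-g(J+\tilde F)$. The first superdiagonal of this equation shows that all $g_{i,i}$ are equal. Since $\det g=1$ and $g(0)$ is unipotent, $g$ is unipotent. Hence $F\sim\tilde F$, and $p=\tilde p$ by Lemma~\ref{lem:reg}.
\end{proof}

\begin{lem} \label{lem:inv}
Let $\|p\|_{\Hs}\le K$, and let $K_1$ and $N$ be large enough, depending on $K$. Then the operators $\mathcal T(x)$ constructed from $S(p)$ are invertible, and $\|\mathcal T(x)^{-1}\|\le C(K,K_1,N)$.
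\end{lem}

\begin{proof}
The matrix $A=\Phi\Psi^{-1}$ is holomorphic on and outside $\Gamma$. By \eqref{estPhi}, $A_{i,j}=O(\rho^{i-j})$, so it is holomorphic at infinity too. The matrix $G_+=\Phi R^{-1}$ is holomorphic on and inside $\Gamma$. Both matrices have determinant $1$ and are uniformly bounded on $\Gamma$. Since $G=A^{-1}G_+$, the inverse of $\mathcal T(x)$ is $u\mapsto(uG_+^{-1})^-A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Apply Corollary~\ref{cor:direct} to the ball of radius $K+2$. Choose $K_1$ so that $|a|+\|\vk\|<K_1-1$ on this ball. Then choose $N_0$ so that the results of Sections~\ref{sec:sd}--\ref{sec:rec} and Lemma~\ref{lem:inv} hold for $N\ge N_0$. The direct map is holomorphic, and it is Lipschitz on the ball of radius $K+1$. This gives the left inequality in \eqref{est} on that ball.

Let $\|\tilde p\|\le K$. By Lemma~\ref{lem:tail}, the symbol $G$ is a Lipschitz function of the triple near $S(\tilde p)$, uniformly in $x$ and $\tilde p$. By Lemma~\ref{lem:inv}, there is $\de>0$, independent of $\tilde p$, such that the ball of radius $2\de$ centered at $S(\tilde p)$ lies in $\mathcal U$, and $\|\mathcal T(x)^{-1}\|$ is uniformly bounded on it.

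By Lemmas~\ref{lem:smooth} and~\ref{lem:reg}, formulas \eqref{rec} and \eqref{chain} define a bounded holomorphic map from this ball to $\Hs$. It is Lipschitz on the ball of radius $\de$, with a constant independent of $\tilde p$. By Proposition~\ref{prop:rec} and Lemma~\ref{lem:uniq}, it sends any $S\in\SN$ in this ball to the unique $p$ with $S(p)=S$. In particular, it sends $S(\tilde p)$ to $\tilde p$. Thus $\|p-\tilde p\|\le C\Omega_N$. After decreasing $\de$, we have $\|p\|\le K+1$, so the left inequality holds as well. This proves parts~2 and~3.

For part~1, it remains to consider the case $\Omega_N>\de$. Then $\|p-\tilde p\|\le2K\le2K\de^{-1}\Omega_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glob}]
The necessity in part~1 follows from Corollary~\ref{cor:direct} and Lemmas~\ref{lem:inv} and~\ref{lem:fred}. Conversely, let $S$ be admissible and have no null rows for $x\in(0,1)$. Take large $K_1$ and $N$. By Lemmas~\ref{lem:ends} and~\ref{lem:fred}, the triple of $S$ lies in $\mathcal U$. So Proposition~\ref{prop:rec} applies.

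To prove part~3, take any $a$ and $\vk$, and a large $N$. Let $R^0$ be the matrix $R$ for $p=0$. The triple $(a,R^0,\vk)$ defines data in $\SN$. We claim that they have no null rows.

Define $W_*$ by \eqref{defW} with $\Phi^0$ and $R_D^0$ in place of $\Phi^a$ and $R_D^a$. Then $W_*=O(j^{-1})$, so $\|W_*\|\le CN^{-1/2}$. Suppose that $\psi$ is a null row, and put $u=\psi(\Phi^0)^{-1}\Theta$. This row is holomorphic outside the tail discs, and $u=O(\rho^{-1})$ by Lemma~\ref{lem:fred} and \eqref{estPhi}. Moreover, $u(I+W_*)$ extends holomorphically to each tail disc. By Liouville's theorem, $u+\sum_D(uW_*)_D^-=0$. For large $N$, \eqref{cauchy} gives $u=0$, a contradiction. Hence these data are spectral data, and part~3 is proved.

For part~2, fix the $a$ and $\vk$ of $S$, and take $N$ as above. Let $d_k$ be the number of indices $l$ with $t_{l,k}<r_N$. Consider all the rational unipotent $R$ with $R(\infty)=I$ that have $d_k$ eigenvalues of index $k$ for each $k$. The spans of the first columns of $R$ identify them with the based holomorphic maps of degree $(d_k)$ from the Riemann sphere to the complete flag variety. These maps form a connected complex manifold of dimension $2\sum_kd_k$ (see \cite{FKMM} and, for connectedness, \cite{Th}). Let $\mathcal Z$ be its open subset formed by the matrices with poles inside $\Gamma$. It is connected too, as the dilations of $\la$ show.

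The operators $\mathcal T(x)$ form a Fredholm family of index zero, which is holomorphic in $R\in\mathcal Z$ and of class $C^1$ in $x$. Locally, they fail to be invertible exactly at the zeros of a finite determinant $\mathfrak d(x,R)$ with the same smoothness. For each $x$, these zeros form an analytic subset of $\mathcal Z$ that misses $R^0$. So $\mathfrak d(x,\cdot)$ vanishes to a finite order at each zero.

Consequently, at each zero, some $R$-derivative of $\mathfrak d$ (possibly $\mathfrak d$ itself) vanishes and has a nonzero $R$-differential. Thus the zeros lie on countably many $C^1$-submanifolds of $[0,1]\times\mathcal Z$ of real codimension two. Their projections to $\mathcal Z$ have measure zero. For all the other $R$, Proposition~\ref{prop:rec} applies.
\end{proof}

We now show how the earlier stability theorems follow.

\begin{cor} \label{cor:simple}
Let $\tilde p\in\Hs$ satisfy (A-1) and (A-2), and let $N$ be large. Let the numbers $\{\la_{l,k},\be_{l,k}\}$ satisfy \eqref{asympt} with some $a$. If
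$$
\Omega:=|a-\tilde a|+\sum_{t_{l,k}<r_N}\bigl(|\la_{l,k}-\tilde\la_{l,k}|+|\be_{l,k}-\tilde\be_{l,k}|\bigr)+\|\vk-\tilde\vk\|_{l_2}
$$
is small enough, then they are the eigenvalues and the weight numbers of a unique $p\in\Hs$, and $C^{-1}\Omega\le\|p-\tilde p\|_{\Hs}\le C\Omega$.
\end{cor}

\begin{proof}
For small $\Omega$, the numbers satisfy (A-1), (A-2), and $\be_{l,k}\ne0$. So \eqref{simpleR} defines data $S\in\SN$. Lemma~\ref{lem:R}, applied to small discs around the points $\tilde\la_{l,k}$, gives $\Omega_N(S,S(\tilde p))\le C\Omega$. Thus Theorem~\ref{thm:loc} applies. For the lower estimate, note that the finitely many $\la_{l,k}$ and $\be_{l,k}$ with $t_{l,k}<r_N$ are holomorphic in $p$ near $\tilde p$.
\end{proof}

For $s=n-2$ and $a=\tilde a$, this $\Omega$ is equivalent to \eqref{oldOm}, and we recover \cite[Theorem~1.3]{B23}. The next corollary gives uniform stability under assumptions on the data alone.

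\begin{cor} \label{cor:uni}
Let $\mathcal K\subset\SN$ be a set of spectral data on which $\|\vk\|_{l_2}$ is bounded. Suppose that $\mathcal K$ is sequentially compact with respect to the convergence of $a$, of $R$ on $\Gamma$, and of each component of $\vk$. Then the corresponding vectors $p$ are bounded in $\Hs$, and $\|p-\tilde p\|_{\Hs}\le C\,\Omega_N(S(p),S(\tilde p))$ for $S(p),S(\tilde p)\in\mathcal K$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:R}, passing to a larger $N$ is Lipschitz on $\mathcal K$ and preserves the convergence. So we may assume that $N$ is as large as needed. Along a convergent sequence, $W$ converges in each collar, and by \eqref{estW} it converges in the norm $\|W\|$, uniformly in $x$. Hence $G$ converges uniformly. By compactness, $\|\mathcal T(x)^{-1}\|$ is bounded on $\mathcal K$. By Lemma~\ref{lem:smooth}, the vectors $p$ are bounded. It remains to use part~1 of Theorem~\ref{thm:loc}.
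\end{proof}

The sets of eigenvalues and weight numbers for which unconditional uniform stability is proved in \cite{B26} satisfy these hypotheses with $s=n-1$ and a fixed $a$.

\section{Self-adjoint case} \label{sec:sa}

For $F\in\mathfrak F$, put $F^\star=-\mathcal J^{-1}F^*\mathcal J\in\mathfrak F$. By \eqref{chain}, $\ell_{F^\star}$ is $(-1)^n$ times the formal adjoint of $\ell_F$. The matrix $\Phi^\dagger$ solves \eqref{sys} with $F^\star$ and satisfies \eqref{Weyl}. Since $\dagger$ preserves products, the spectral data of $F^\star$ are $\{(R_{\mu^\dagger})^\dagger\}$. By Lemma~\ref{lem:uniq}, $p$ is self-adjoint if and only if $S(p)$ satisfies (S-1).

Put $\mathcal R_\mu=R_\mu\Pi R_\mu^{-1}\mathcal J^{-1}$. By Cramer's rule, the entries of $\mathcal R_\mu$ are, up to sign, minors of the first $q$ columns of $R_\mu$ or constants. So $\mathcal R_\mu$ can have a pole only if $\mu$ is an eigenvalue of index $q$.

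\begin{proof}[Proof of Theorem~\ref{thm:sa}]
\emph{Necessity.} Let $p$ be self-adjoint. Then $F^\star\sim F$, so $\Phi^\dagger=g\Phi$ with a unipotent $g(x)$. Regard $\mathcal L_q$ as an operator in $L_2$. For $y$ in its domain, with the vector $Y$ of quasi-derivatives, we have
$$
(Y^*\mathcal JgY)'=(-1)^n\,\overline{\ell(y)}\,y-\bar y\,\ell(y).
$$
The $(i,j)$ entry of $\mathcal Jg$ is zero for $i+j>n+1$, and it is $(-1)^i$ for $i+j=n+1$. We integrate and use \eqref{bc}. For even $n$, we get $\operatorname{Im}(\mathcal L_qy,y)=0$. For odd $n$, we get
$$
2\re(\mathcal L_qy,y)=(-1)^{q+1}|y^{[q]}(0)|^2 .
$$
This proves (S-2).

Let $\mu=\mu^\dagger$ be an eigenvalue. The location of the numerical range gives $\|(\mathcal L_q-\la)^{-1}\|\le|\la-\mu|^{-1}$ on a ray from $\mu$ perpendicular to the line $\la=\la^\dagger$. So the resolvent has a simple pole at $\mu$. The Riesz projection has norm one, and hence it is orthogonal.

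By variation of constants, the kernel of the resolvent equals $e_1^T\Phi(x,\la)\Pi\,\Phi(x',\la)^{-1}e_n$ up to a function entire in $\la$. Let $v(x,\la)$ be the first row of $\Phi R_\mu^{-1}$. It is holomorphic at $\mu$ and consists of linearly independent solutions. The relations $\Phi^\dagger=g\Phi$, $R_\mu^\dagger=R_\mu$, and $\mathcal Jge_n=-e_1$ turn the above kernel into
$$
-v(x,\la)\,\mathcal R_\mu(\la)\,v(x',\la^\dagger)^* .
$$
Therefore $\mathcal R_\mu$ has a simple pole, and $v(x,\mu)(\operatorname{Res}\mathcal R_\mu)v(x',\mu)^*$ is the kernel of an orthogonal projection. This gives (S-3).

\emph{Sufficiency.} By Theorem~\ref{thm:glob} and the beginning of this section, it suffices to exclude null rows. Let $\psi$ be a null row at $x\in(0,1)$, and put
$$
A(\la)=\psi(\la)\,\Pi\mathcal J^{-1}\psi(\la^\dagger)^*=\sum_{k=1}^q(-1)^{n+1-k}\psi_k(\la)\,\overline{\psi_{n+1-k}(\la^\dagger)} .
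$$
Since $\re z_{n+1-k}(\la^\dagger)=-\re z_k(\la)$, we have $A=O(|\la|^{-1-1/n})$ on the circles $|\la|=r_j^n$.

Near $\mu$, write $\psi=v_\mu R_\mu$ with a holomorphic row $v_\mu$. By (S-1),
$$
A(\la)=v_\mu(\la)\,\mathcal R_\mu(\la)\,v_{\mu^\dagger}(\la^\dagger)^* .
$$
So the poles of $A$ are eigenvalues of index $q$. By (S-3), the poles with $\mu=\mu^\dagger$ are simple, and their residues are
$$
\gamma_\mu=v_\mu(\mu)(\operatorname{Res}\mathcal R_\mu)v_\mu(\mu)^*\ge0 .
$$

Let $n$ be even. Then all the poles are real, and the residue theorem gives $\sum\gamma_\mu=0$. So all $\gamma_\mu$ vanish.

Let $n$ be odd. In the same way as above, the function $\psi(\la)\mathcal J^{-1}\psi(\la^\dagger)^*$ is entire and tends to zero, so it vanishes. On the imaginary axis, this identity reads $2(-1)^q\re A=|\psi_{q+1}|^2$. By (S-2), $A$ is holomorphic for $(-1)^q\re\la>0$. By \eqref{asympt}, it has finitely many poles on the axis. We integrate $A$ over the boundaries of large half-discs in this half-plane, indented at the poles, and obtain
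$$
\frac12\int_{-\infty}^\infty|\psi_{q+1}(\ii y)|^2\,dy+\pi\sum\gamma_\mu=0 .
$$
So $\psi_{q+1}=0$, and again all $\gamma_\mu$ vanish.

We claim that, in both cases, the row $\psi\Pi$ is $S$-regular. We have $\psi\Pi R_\mu^{-1}=v_\mu\mathcal R_\mu\mathcal J$, so only the eigenvalues $\mu$ of index $q$ need attention. If $\mu=\mu^\dagger$, then $\gamma_\mu=0$ and (S-3) give $v_\mu(\mu)\operatorname{Res}\mathcal R_\mu=0$, so there is no pole.

If $\mu\ne\mu^\dagger$, then $n$ is odd. By (S-1) and Jacobi's formula for the minors of the inverse matrix, the eigenvalues of index $q+1$ are the reflections of those of index $q$. Hence, by (S-2), $\mu$ is not one of them. Since $\psi_{q+1}=0$, we may replace $\Pi$ by the projection onto the first $q+1$ coordinates, and again there is no pole. The claim is proved.

Finally, $\re z_k\le0$ for $k\le q$, and $\re z_k\ge0$ for $k>n-q$. So $\psi\Pi$ satisfies \eqref{null} with $x=0$, and the $S$-regular row $\psi-\psi\Pi$ satisfies it with $x=1$. By Lemma~\ref{lem:ends}, both rows vanish. This contradiction completes the proof.
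\end{proof}

\section{Conclusion} \label{sec:concl}

We have shown that the spectral data map is a holomorphic bijection of $\Hs$ onto an open dense set of admissible data, and that it is bi-Lipschitz on every ball. Compared with \cite{B23,B24,B26}, the results have the following \textit{advantages}:
\begin{enumerate}
\item Neither the simplicity of the spectra nor the separation condition is needed.
\item The asymptotic coefficients may vary. They fill the graph of a polynomial map in $\nu$ variables, and no model operator has to be known in advance.
\item For $n\ge3$, all the integer values $s\ge n/2-1$ are covered, and the estimate is two-sided.
\end{enumerate}
The following questions are \textit{not settled} here:
\begin{enumerate}
\item We do not treat non-integer $s$, or the value $s=0$, which is meaningful for $n=2$ (see \cite{HM,SS,Hr} for that order).
\item The full class of \cite{MS} allows stronger singularities in the higher coefficients than \eqref{defH}. The description of its spectral data for $n>2$ remains open.
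\item In the non-self-adjoint case, the absence of null rows is generic, but for given data it has to be checked by means of the main equation.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AN} W. Arendt and N. Nikolski, Vector-valued holomorphic functions revisited, Math. Z. 234 (2000), 777--805.

\bibitem{BDT} R. Beals, P. Deift, and C. Tomei, Direct and Inverse Scattering on the Line, AMS, Providence, 1988.

\bibitem{B20} N.~P. Bondarenko, Local solvability and stability of the inverse problem for the non-self-adjoint Sturm--Liouville operator, Bound. Value Probl. (2020), 123.

\bibitem{B22} N.~P. Bondarenko, Reconstruction of higher-order differential operators by their spectral data, Mathematics 10 (2022); arXiv:2208.14697.

\bibitem{B3} N.~P. Bondarenko, Inverse spectral problem for the third-order differential equation, Results Math. 78 (2023); arXiv:2303.13124.

\bibitem{B23} N.~P. Bondarenko, Local solvability and stability of an inverse spectral problem for higher-order differential operators, Mathematics 11 (2023); arXiv:2308.05448 (we follow the numbering of this version).

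\bibitem{B24} N.~P. Bondarenko, Necessary and sufficient conditions for solvability of an inverse problem for higher-order differential operators, Mathematics 12 (2024); arXiv:2311.05222.

\bibitem{B25} N.~P. Bondarenko, Uniform stability of the inverse problem for the non-self-adjoint Sturm--Liouville operator, arXiv:2409.16175.

\bibitem{B26} N.~P. Bondarenko, Uniform stability of higher-order inverse spectral problems, arXiv:2606.16718.

\bibitem{CG} K. Clancey and I. Gohberg, Factorization of Matrix Functions and Singular Integral Operators, Birkh\"auser, Basel, 1981.

\bibitem{DS} V.~G. Drinfeld and V.~V. Sokolov, Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. 30 (1985), 1975--2036.

\bibitem{FKMM} M. Finkelberg, A. Kuznetsov, N. Markarian, and I. Mirkovi\'c, A note on the symplectic structure on the space of $G$-monopoles, Comm. Math. Phys. 201 (1999), 411--421; arXiv:math/9803124.

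\bibitem{GL} I.~M. Gelfand and B.~M. Levitan, On the determination of a differential equation from its spectral function, Izv. Akad. Nauk SSSR Ser. Mat. 15 (1951), 309--360.

\bibitem{Hr} R.~O. Hryniv, Analyticity and uniform stability in the inverse singular Sturm--Liouville spectral problem, Inverse Problems 27 (2011), 065011.

\bibitem{HM} R.~O. Hryniv and Ya.~V. Mykytyuk, Inverse spectral problems for Sturm--Liouville operators with singular potentials, Inverse Problems 19 (2003), 665--684.

\bibitem{Leib} Z.~L. Leibenzon, The inverse problem of the spectral analysis of ordinary differential operators of higher orders, Trudy Moskov. Mat. Obshch. 15 (1966), 70--144.

\bibitem{MS} K.~A. Mirzoev and A.~A. Shkalikov, Differential operators of even order with distribution coefficients, Math. Notes 99 (2016), 779--784.

\bibitem{Nai} M.~A. Naimark, Linear Differential Operators, Part I, Ungar, New York, 1967.

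\bibitem{PT} J. P\"oschel and E. Trubowitz, Inverse Spectral Theory, Academic Press, Boston, 1987.

\bibitem{SS} A.~M. Savchuk and A.~A. Shkalikov, Inverse problems for Sturm--Liouville operators with potentials in Sobolev spaces: uniform stability, Funct. Anal. Appl. 44 (2010), 270--285.

\bibitem{Th} J.~F. Thomsen, Irreducibility of $\overline M_{0,n}(G/P,\beta)$, Internat. J. Math. 9 (1998), 367--376.

\bibitem{Yur} V.~A. Yurko, Method of Spectral Mappings in the Inverse Problem Theory, VSP, Utrecht, 2002.

\end{thebibliography}

\end{document}
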